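\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand{\pl}{\parallel}
\renewcommand{\div}{\mbox{div\,}}
\newcommand{\curl}{\mbox{curl\,}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}

\title{Two short proofs for quasi-symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quasi-symmetry of a magnetic field is a spatial symmetry of first-order guiding-centre motion.
We give a simpler proof of the theorem of Burby, Kallinikos and MacKay that characterises quasi-symmetries by three invariance conditions.  We also shorten the derivation of their Grad-Shafranov equation for quasi-symmetric magnetohydrostatic fields.
\end{abstract}

\maketitle

\section{Introduction}

Quasi-symmetry goes back to \cite{Bo} and entered stellarator design with \cite{NZ}; see \cite{H} for a review.  It was freed from the assumption of magnetohydrostatic (MHS) equilibrium by \cite{BQ}, who expressed it as invariance of three differential forms under a circle action.

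Burby, Kallinikos and MacKay \cite{BKM} allowed an arbitrary vector field as the generator.  Their main theorem (Theorem 4.2, in the numbering of the December 2019 preprint) says that a vector field is a quasi-symmetry iff it preserves the field strength, the flux 2-form and the unit 1-form along the field.  Their other main result (Theorem 10.5) is a Grad-Shafranov (GS) equation for quasi-symmetric MHS fields.

Both results have been revisited.  From the Lagrangian point of view, \cite{RHB} found weaker conditions by asking only for approximate symmetry, and \cite{J} explained that the three exact conditions are sufficient because they preserve the fields from which the Lagrangian is built.  The shortest derivation of the GS equation known to us is in \S2.2 of \cite{S}.

Here we prove both results from the definition, in full generality, using one observation for each.  For the first, the formulae defining the guiding-centre system can be solved for the three forms, so there is no Lie derivative to compute.  For the second, force balance says that $J+p'u$ is parallel to $B$, where $u$ is the quasi-symmetry, and a single cross product then shows that $u\cdot B$ is a function of the flux and determines the current $J$.

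The original proof of the first result is already brief, so the saving there is modest.  For the second, we bypass a chain of preliminary theorems in \cite{BKM} and merge two steps of \cite{S} into one.  After each proof we say which ingredients come from earlier work.

We need only the standard rules of exterior calculus \cite{A,M}.  The fields $B$ and $u$ are taken to be $C^1$.\footnote{The Lie derivative of the symplectic form is then a distribution.  The rules we use for it extend from the smooth case by $C^1$ approximation.  For $C^2$ fields everything is classical.}

\section{Guiding-centre motion}

Let $Q$ be an oriented Riemannian 3-manifold with volume form $\Omega$, and let $B$ be a nowhere zero, divergence-free vector field on it.  Put
\begin{equation}
b=B/|B|, \qquad \beta=i_B\Omega, \qquad J=\curl B ,
\end{equation}
so that $d\beta=0$ and $dB^\flat=i_J\Omega$, where $\flat$ lowers an index with the metric.

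For a particle of mass $m>0$, charge $e\ne0$ and magnetic moment $\mu$, {\em first-order guiding-centre motion} \cite{L} is the Hamiltonian system in the variables $(X,v_\pl)\in Q\times\R$ with
\begin{equation}
H=\tfrac12 mv_\pl^2+\mu|B|, \qquad \omega=-e\beta-m\,d(v_\pl b^\flat).
\label{eq:system}
\end{equation}
We use the same symbol for a form on $Q$ and its pullback to $Q\times\R$, and count functions as 0-forms.  The phase space $M$ is the open set where $\omega$ is non-degenerate.  It contains $Q\times\{0\}$, and so projects onto $Q$.

\section{Quasi-symmetry}

The definition is that of \cite{BKM}.

\begin{defn}
A vector field $u$ on $Q$ is a {\em quasi-symmetry} of $B$ if its lift $U=(u,0)$ to $M$ satisfies $L_UH=0$ and $L_U\omega=0$ for every $\mu$.
\end{defn}

Call a form on $M$ {\em invariant} if $L_U$ annihilates it.  For a form pulled back from $Q$, this is the same as being annihilated by $L_u$.

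\begin{thm}
\label{thm:main}
The quasi-symmetries of $B$ are precisely the vector fields $u$ with
\begin{equation}
L_u|B|=0, \qquad L_u\beta=0, \qquad L_ub^\flat=0.
\end{equation}
\end{thm}

\begin{proof}
Let $Z=\partial/\partial v_\pl$.  As $i_Z$ annihilates forms pulled back from $Q$, we can solve (\ref{eq:system}), for any $\mu\ne0$, as
\begin{equation}
\mu|B|=H-\tfrac12 mv_\pl^2, \qquad mb^\flat=-i_Z\omega, \qquad e\beta=-\omega-m\,d(v_\pl b^\flat).
\label{eq:inverse}
\end{equation}
The function $v_\pl$ is invariant and $[U,Z]=0$, so linear combinations, multiplication by $v_\pl$, $d$ and $i_Z$ all preserve invariance.  With these operations, (\ref{eq:system}) builds $H,\omega$ from $|B|,b^\flat,\beta$, and (\ref{eq:inverse}) builds $|B|,b^\flat,\beta$ from $H,\omega$.  Hence either set is invariant iff the other is.
\end{proof}

For comparison, \cite{BKM} expand $L_U\omega$ into three terms and evaluate the result on two kinds of pairs of tangent vectors, restricting to $v_\pl=0$ for one of them.  The idea of detecting $b^\flat$ in the $v_\pl$-direction is theirs.  Applying it to $\omega$ itself removes the expansion, the evaluations and the restriction, and makes the converse the same argument as the sufficiency noted in \cite{J}.

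\begin{rem}\normalfont
The proof works with $M$ replaced by any open subset that projects onto $Q$, whether or not it meets $v_\pl=0$.  Thus symmetry for one non-zero $\mu$ and an arbitrarily narrow range of parallel velocities already implies quasi-symmetry.
\end{rem}

\section{Flux function}

Next we recall from \cite{BKM} how the conditions read in vector calculus.  Let $u$ be a quasi-symmetry and put $C=u\cdot B$.  By Theorem~\ref{thm:main}, $u$ preserves $\beta$ and $B^\flat=|B|b^\flat$, so Cartan's formula $L_u=i_ud+di_u$ gives
\begin{equation}
0=L_u\beta=d(B\times u)^\flat, \qquad 0=L_uB^\flat=(J\times u)^\flat+dC.
\end{equation}
By Poincar\'e's lemma, there is therefore a local function $\psi$ such that
\begin{equation}
B\times u=\nabla\psi, \qquad u\times J=\nabla C.
\label{eq:flux}
\end{equation}

\begin{defn}
The field $B$ is {\em quasi-symmetric}, with {\em flux function} $\psi$, if it has a quasi-symmetry for which $\psi$ is globally defined and $d\psi\ne0$ almost everywhere.
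\end{defn}

On the open set where $d\psi\ne0$, we have $u\ne0$ by (\ref{eq:flux}), and $\psi$ can serve as a local coordinate.  Hence a $C^1$ function $f$ on this set is constant on the connected components of the level sets of $\psi$ iff $\nabla f$ is a multiple of $\nabla\psi$.  We then call $f$ a {\em function of} $\psi$, and the multiplier is its derivative: $\nabla f=f'\nabla\psi$.  As in \cite{BKM}, different components of one level set may carry different values of $f$.

\section{Quasi-symmetric Grad-Shafranov equation}

The field $B$ is MHS if it satisfies force balance, $J\times B=\nabla p$, for some pressure function $p$.  We write $v=\curl u$ and $\Delta=\div\nabla$.

\begin{thm}
\label{thm:GS}
Let $B$ be quasi-symmetric, with quasi-symmetry $u$ and flux function $\psi$, and MHS with $p$ a function of $\psi$.  Then $C=u\cdot B$ is a function of $\psi$ and, wherever $d\psi\ne0$,
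\begin{equation}
\Delta\psi-\frac{u\times v}{|u|^2}\cdot\nabla\psi+\frac{u\cdot v}{|u|^2}\,C+CC'+|u|^2p'=0.
\label{eq:GS}
\end{equation}
\end{thm}

\begin{proof}
By (\ref{eq:flux}), $(J+p'u)\times B=\nabla p-p'\nabla\psi=0$.  Since $B\ne0$, there is a function $\lambda$ with
\begin{equation}
J=-p'u-\lambda B.
\label{eq:J}
\end{equation}
Crossing with $u$ gives $\nabla C=u\times J=\lambda\nabla\psi$, so $C$ is a function of $\psi$ and $\lambda=C'$.  Now take the divergence of $\nabla\psi=B\times u$, and its scalar product with $u\times v$:
\begin{align}
\Delta\psi&=u\cdot J-v\cdot B=-|u|^2p'-CC'-v\cdot B, \label{eq:div}\\
(u\times v)\cdot\nabla\psi&=C\,u\cdot v-|u|^2\,v\cdot B. \label{eq:dot}
\end{align}
Eliminating $v\cdot B$ gives (\ref{eq:GS}).
\end{proof}

The elimination of $v\cdot B$ is taken from Theorem 10.1 of \cite{BKM}, and formula (\ref{eq:J}) with $\lambda=C'$ is in their Theorem 9.4.  The saving lies in how that formula is reached.  They prove that $\div u=0$ and $[u,B]=0$, compute the Lie derivatives of $C$ along $u$ and $B$ to see that $C$ is a function of $\psi$, and then expand $J$ in the basis $(u,B)$ of the tangent plane to a level set and find its two coefficients (Theorems 4.3, 4.5, 9.3 and 9.4).  In \cite{S} the Lie derivatives are replaced by two components of $u\times J=\nabla C$, but $C=C(\psi)$ is still established first and the form of $J$ deduced afterwards.  The same order is followed in \cite{BKM2}, for a circle-averaged metric.

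We reverse that order.  Writing $J$ as a particular solution of force balance plus a multiple of $B$ is a standard device, familiar from the Pfirsch-Schl\"uter current \cite{H}.  With $-p'u$ as the particular solution, only one coefficient is unknown, and the equation that determines it also proves $C=C(\psi)$.  Neither a basis nor a separate argument for $C$ is needed.

\begin{rem}\normalfont
No regularity of the profile $C(\psi)$ has to be assumed.  If $p'$ extends continuously to the critical points of $\psi$, then so does $C'=-(J+p'u)\cdot B/|B|^2$, by (\ref{eq:J}).  Equation (\ref{eq:GS}) then holds by continuity at every point where $u\ne0$, including such points on a magnetic axis.
\end{rem}

\section{Perspectives}

Equation (\ref{eq:GS}) is a necessary condition.  To obtain a quasi-symmetric equilibrium from a solution, one must also impose supplementary conditions on $u$ and $\psi$ \cite{BKM,S}, and the resulting system is overdetermined.  Does it have toroidal solutions that are not axisymmetric?  The expansions of \cite{GB} suggest not, and \cite{DZW} prove a local rigidity result near a circular axis.  The present proofs do not bear on that question.

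\section*{Appendix: Electrostatic potential and relativity}

The appendix of \cite{BKM} states that an electrostatic potential $\Phi$ adds the condition $L_u\Phi=0$ to Theorem~\ref{thm:main}, and that relativity changes nothing.  The proof above covers both statements.  Use the parallel momentum $p_\pl$ as fibre coordinate, so that $\omega=-e\beta-d(p_\pl b^\flat)$ determines $b^\flat$ and $\beta$ as before.  The Hamiltonian for magnetic moment $\mu$ is
\begin{equation}
H_\mu=T(p_\pl^2+2m\mu|B|)+e\Phi,
\end{equation}
where $T(s)=s/(2m)$ in the non-relativistic case and $T(s)=c\,(m^2c^2+s)^{1/2}$ in the relativistic one.  In both cases $T$ has a smooth inverse, and
\begin{equation}
e\Phi=H_0-T(p_\pl^2), \qquad 2m\mu|B|=T^{-1}(H_\mu-e\Phi)-p_\pl^2 .
\end{equation}
Smooth functions of invariant functions are invariant, so all the $H_\mu$ are invariant iff $\Phi$ and $|B|$ are.

\end{document}
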